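# The Electroweak-Penguin Phase in $B\to\pi K$ from Direct CP Asymmetries, and Implications for Rare Decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Electroweak (EW) penguins in $B\to\pi K$ are described by a strength $q$ and a CP-violating phase $\phi$. The branching ratios fix mainly $q\cos\phi$, and existing strategies rely on mixing-induced CP violation in $B_d\to\pi^0K_{\rm S}$ for $q\sin\phi$. We show that $q\sin\phi$ can instead be obtained from five direct CP asymmetries. We derive an identity that is exact in the isospin limit. With $SU(3)$ symmetry and small annihilation amplitudes it becomes a quadratic equation for $q\sin\phi$, whose leading form contains no hadronic parameter. The observed signs then imply one solution with $|q\sin\phi|<\sin\gamma$, one above this interval and none below it. The first is $q\sin\phi=-0.05\pm0.19\pm0.17$, with half the uncertainty that $B_d\to\pi^0K_{\rm S}$ now allows. The second, $1.6\pm0.4$, is excluded if the new physics enters through left-handed $Z^0$ penguins.

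**1.** Buras, Fleischer, Recksiegel and Schwab [1] fixed the hadronic $B\to\pi K$ parameters through $B\to\pi\pi$ and $SU(3)$ symmetry, and neglected colour-suppressed EW penguins. The data of 2003 gave them $q=1.78^{+1.24}_{-0.97}$ and $\phi\approx-85^\circ$. The present form of this strategy [2–4] uses isospin triangles to obtain a contour in the $(q,\phi)$ plane. It needs the mixing-induced asymmetry $S_{\pi^0K_{\rm S}}=0.64\pm0.13$ to select a point on that contour. Recent global $SU(3)$ fits [5,6] keep the weak phases of the Standard Model (SM) and so do not determine $\phi$.

In this letter we determine $\kappa\equiv q\sin\phi/\sin\gamma$ without any time-dependent measurement. Let $\Delta(f)$ be the CP rate difference of the decay into $f$. In the $SU(3)$ limit, without annihilation, and to first order in the tree-to-penguin ratio, our result is

$$
\begin{aligned}
&(1-\kappa)\,\Delta(\pi^-K^+)+2\kappa\,\Delta(\pi^0K^+)-\Delta(\pi^+K^0)\\
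&\qquad=-(1-\kappa^2)\left[\Delta(B_s\to K^-\pi^+)-\Delta(K^+\bar K^0)\right].
\end{aligned}\tag{1}
$$

The analysis has three steps:

i) We derive an exact version of (1), in which every correction is explicit. The isoscalar amplitude is arbitrary and may contain new physics (NP).

ii) We solve this relation, classify its solutions and apply it to the data.

iii) We show how the remaining twofold ambiguity can be resolved, and draw the consequences for rare decays.

We build on the EW-penguin–tree relations of [7,8] and on the $U$-spin equality of CP rate differences [9]. The latter was proposed as a null test in [10]. It was studied with NP in [11], where a visible effect was expected only in the $\pi^0$ modes. That the $B\to\pi K$ asymmetries probe the strong phase of the colour-suppressed tree amplitude is known from [12].

Closest to our work is [3]. There the $\pi^-K^+$ asymmetry determines the product of $q\sin\phi$ and an unknown colour-suppressed parameter $\tilde a_S$, which was expected to be small. Our new point is that this coefficient is itself fixed by measured CP asymmetries, and that they indicate a sizeable value.

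**2.** Let $Q_1$ and $Q_2$ be the isovector parts of the $V-A$ operators $(\bar bu)(\bar us)$ and $(\bar bs)(\bar uu)$. The isovector parts of the EW penguin operators $Q_9$ and $Q_{10}$ are $\frac32Q_2$ and $\frac32Q_1$. In units of $G_{\rm F}|V_{ub}V_{us}|/\sqrt2$,

$$
{\cal H}_{\Delta I=1}=e^{i\gamma}(C_1Q_1+C_2Q_2)-qe^{i\phi}(C_1Q_2+C_2Q_1)+{\cal H}'.\tag{2}
$$

Here $qe^{i\phi}$ is the parameter of [1], with the SM value $q_0=0.69$. We take $V_{tb}^*V_{ts}$ real, and ignore the resulting $1^\circ$ shift of $\gamma$ in the numerical work.

The form (2) corresponds to $C_9:C_{10}=C_1:C_2$. This holds at leading logarithmic order for any contribution generated as $Q_9$ at the EW scale, since the two pairs evolve identically up to isoscalar operators. The CP-even term ${\cal H}'$ contains the SM contributions of $Q_{7,8}$ and the small SM departure from this ratio. We assume that NP changes the isovector Hamiltonian only through $qe^{i\phi}$, and that it leaves $b\to d$ decays unchanged.

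With the sign conventions of [1], define

$$
A_1=A(B^+\!\to\pi^+K^0),\quad A_2=-A(B_d^0\to\pi^-K^+),\quad A_3=-\sqrt2A(B^+\!\to\pi^0K^+).\tag{3}
$$

By isospin, any isoscalar operator contributes equally to all three. The differences therefore involve only (2):

$$
\begin{aligned}
M\equiv A_2-A_1&=Te^{i\gamma}-Cqe^{i\phi}+M',\\
N\equiv A_3-A_1&=te^{i\gamma}-t'qe^{i\phi}+N'.
\end{aligned}\tag{4}
$$

These equations define the strong amplitudes $T,C,t,t'$. The terms $M'$ and $N'$ come from ${\cal H}'$.

We write each amplitude and its CP conjugate as $A=A^e+iA^o$ and $\bar A=A^e-iA^o$, and introduce the antisymmetric form $\langle x,y\rangle\equiv2\,{\rm Im}(x^*y)$. Then

$$
\Delta\equiv\tfrac12\left(|\bar A|^2-|A|^2\right)=\langle A^e,A^o\rangle.\tag{5}
$$

We normalize the amplitudes so that $\Delta(f)=A_{\rm CP}\,{\rm BR}\;\tau_{B_d}/\tau_B$, where $A_{\rm CP}$ is positive if the $b$-quark decay has the larger rate. The two $b\to s$ observables that we need are

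$$
\begin{aligned}
D&\equiv\Delta_2-\Delta_1=\Delta(\pi^-K^+)-\Delta(\pi^+K^0),\\
G&\equiv\Delta_3-\Delta_1=2\Delta(\pi^0K^+)-\Delta(\pi^+K^0).
\end{aligned}\tag{6}
$$

A subscript $0$ will denote the value that a quantity takes in the SM. The value $D_0$ can be measured even if NP is present. In the $U$-spin limit, decays related by $d\leftrightarrow s$ have the same strong amplitudes for all SM operators, and CKM unitarity makes their rate differences opposite [9]. Hence

$$
D_0=-\xi\left[\Delta(B_s\to K^-\pi^+)-\Delta(B^+\to K^+\bar K^0)\right],\tag{7}
$$

where $\xi=1$ in the symmetry limit.

Put $P\equiv A_1^e$, which is dominated by the QCD penguin, $U\equiv A_1^o$, and $J[x]\equiv\sin\gamma\,\langle P,x\rangle$. From (4),

$$M^o=(T-\kappa C)\sin\gamma,\qquad N^o=(t-\kappa t')\sin\gamma .$$

Bilinearity gives $D=\langle P,M^o\rangle+\langle M^e,U+M^o\rangle$, and similarly for $G$ and $D_0$. Thus

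$$
D=J[T]-\kappa J[C]+d,\qquad G=J[t]-\kappa J[t']+g,\qquad D_0=J[T]+d_0,\tag{8}
$$

with

$$
\begin{aligned}
d&=\langle M^e,U+M^o\rangle,\qquad g=\langle N^e,U+N^o\rangle,\\
d_0&=\langle M_0^e,U_0+T\sin\gamma\rangle+\sin\gamma\,\langle P_0-P,T\rangle.
\end{aligned}\tag{9}
$$

As long as the SM QCD penguin dominates, each term in (9) is a product of two small amplitudes.

Now form the combination $F(\kappa)\equiv(1-\kappa)D+\kappa G-(1-\kappa^2)D_0$. By (8), the coefficient of $J[T]$ in $F$ is $(1-\kappa)-(1-\kappa^2)=-\kappa(1-\kappa)$. This equals the coefficient of $J[C]$. Writing $\kappa J[t]=\kappa(1-\kappa)J[t]+\kappa^2J[t]$, we obtain

$$
\boxed{\begin{aligned}F(\kappa)={}&\kappa(1-\kappa)\,J[t-T-C]+\kappa^2J[t-t']\\&+\kappa g+(1-\kappa)d-(1-\kappa^2)d_0.\end{aligned}}\tag{10}
$$

This identity uses only isospin and (2). It holds for all strong phases and for any isoscalar amplitude. Its right-hand side vanishes in the SM, where $\kappa=0$ and $d=d_0$.

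The first two terms are controlled by the relations of [7,8], which follow in our notation from a short argument. In the $SU(3)$ limit, the isovector matrix elements are combinations of the colour-allowed, colour-suppressed, annihilation and exchange invariants ${\cal T},{\cal C},{\cal A},{\cal E}$. The tree operator gives $T={\cal T}-{\cal A}$ and $t={\cal T}+{\cal C}$. The second operator in (2) is the first with the flavours of its two light quark fields interchanged. This swaps ${\cal T}\leftrightarrow{\cal C}$ and ${\cal A}\leftrightarrow{\cal E}$. Therefore

$$
C={\cal C}-{\cal E},\qquad t'=t,\qquad t-T-C={\cal A}+{\cal E}.\tag{11}
$$

Two features of (10) should be noted. The normalization of $t$, usually taken from $B^+\to\pi^+\pi^0$, is not needed at leading order. Also, $SU(3)$ breaking in $t'/t$, the main uncertainty in the SM prediction for $q$, multiplies the QCD penguin only at order $\kappa^2$.

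**3.** If we use (11) and neglect ${\cal A}+{\cal E}$ and the second-order terms (9), we find

$$
F(\kappa)=D_0\kappa^2+(G-D)\kappa+(D-D_0)=0.\tag{12}
$$

For $\xi=1$ this is (1). Its solutions obey a simple rule.

*If $G>0$, $2D-G<0$ and $D_0<0$, then (12) has exactly one root in $-1<\kappa<1$, exactly one with $\kappa>1$, and none with $\kappa\le-1$.*

Indeed, $F(-1)=2D-G<0$, $F(1)=G>0$, and $F\to-\infty$ as $\kappa\to+\infty$. These two sign changes account for both roots of the quadratic. The rule depends on $\xi$ only through its sign.

The main second-order terms can be included without losing the quadratic form. Keep $t'=t=T+C$, and drop $U$, $U_0$, $P-P_0$ and ${\cal H}'$ from (9). Let $c\equiv q\cos\phi$ and $Z\equiv\sin\gamma\,\langle T,C\rangle$.

Since $N^e$ and $N^o$ are now real multiples of $t$, we have $g=0$. Since $M^e=T\cos\gamma-cC$, we have $d=(c-\kappa\cos\gamma)Z$ and $d_0=q_0Z$.

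To eliminate $Z$, choose $P$ real and put $x_T={\rm Re}(T/P)$ and $x_t={\rm Re}(t/P)$. Then

$$
Z=\sin\gamma\,\langle T,t\rangle=x_TJ[t]-x_tJ[T].\tag{13}
$$

By (8), $(1-\kappa)J[t]=G$ and $J[T]=D_0-q_0Z$. Solving (13) for $(1-\kappa)Z$ and inserting the result in (10) gives

$$
F(\kappa)=\frac{x_TG-(1-\kappa)x_tD_0}{1-q_0x_t}\,\Big[c-q_0-\kappa(\cos\gamma+q_0)\Big].\tag{14}
$$

Under the stated assumptions, (14) is exact in $T/P$, $t/P$ and the strong phases.

The data are listed below, with BR and $\Delta$ in units of $10^{-6}$. The asymmetries and ${\rm BR}(\pi^0K^+)$ are the averages compiled in [5], and the other branching ratios are from [13]. We use $\tau_{B^+}/\tau_{B_d}=1.076$ and $\tau_{B_s}=\tau_{B_d}$. Errors are propagated linearly, and correlations among the inputs are neglected.

| Mode | BR | $A_{\rm CP}$ | $\Delta$ |
|---|---|---|---|
| $B^+\to\pi^+K^0$ | $23.92\pm0.62$ | $-0.016\pm0.015$ | $-0.356\pm0.333$ |
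| $B_d\to\pi^-K^+$ | $20.07\pm0.40$ | $-0.0836\pm0.0032$ | $-1.678\pm0.072$ |
| $B^+\to\pi^0K^+$ | $13.20\pm0.46$ | $0.029\pm0.012$ | $0.356\pm0.148$ |
| $B_s\to K^-\pi^+$ | $6.08^{+0.89}_{-0.78}$ | $0.225\pm0.012$ | $1.368\pm0.203$ |
| $B^+\to K^+\bar K^0$ | $1.282\pm0.095$ | $0.04\pm0.14$ | $0.048\pm0.167$ |

In the same units,

$$
D=-1.32\pm0.34,\qquad G=1.07\pm0.45,\qquad D_0=-\xi\,(1.32\pm0.26).\tag{15}
$$

The three signs required above are observed, at $2.4\sigma$, $8\sigma$ and $5\sigma$ respectively. At leading order they imply $q\sin\phi>-\sin\gamma$ for any $\xi>0$. The central value in [1] was $q\sin\phi=-1.77$.

In factorization, $\xi\approx(f_KF^{B\pi}/f_\pi F^{B_sK})^2$, which is about $1.1$ for the form factors of [14]. We adopt $\xi=1.1\pm0.3$.

For the second-order term we take $\gamma=66.4^\circ$ and the hadronic parameters of [4]. These give $r_{\rm c}\equiv|t/P|=0.17\pm0.03$, $x_t=-0.17$ and $x_T=-0.11$. The parameter $c$ follows in the usual way [1,7] from the charged branching ratios:

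$$
R_{\rm c}=1+2x_t(\cos\gamma-c)+r_{\rm c}^2\left[(\cos\gamma-c)^2+(1-\kappa)^2\sin^2\gamma\right].\tag{16}
$$

The table gives $R_{\rm c}=1.104\pm0.048$, so $c=0.62\pm0.16$, with little dependence on $\kappa$. As in [1], this value absorbs any $SU(3)$ breaking in $t'/t$.

The left-hand side of (14) is then $0.130+2.39\kappa-1.45\kappa^2$, and the right-hand side is $0.023+0.34\kappa-0.24\kappa^2$. We arrive at

$$
0.107+2.05\,\kappa-1.21\,\kappa^2=0,\tag{17}
$$

with roots $\kappa=-0.05$ and $\kappa=1.74$. Hence

$$
\begin{aligned}
{\rm I}:\quad&q\sin\phi=-0.05\pm0.19\pm0.17,\\
{\rm II}:\quad&q\sin\phi=+1.6\pm0.3\pm0.3.
\end{aligned}\tag{18}
$$

The first error is experimental and the second comes from $\xi$. Solution I corresponds to

$$
q=0.62\pm0.16,\qquad\phi=(-5\pm23)^\circ,\tag{19}
$$

in agreement with the SM. Solution II is the familiar explanation of the difference between the $\pi^0K^+$ and $\pi^-K^+$ asymmetries by a new EW penguin phase [15]. The two solutions are separated only at the $2.4\sigma$ level to which $G$ differs from zero.

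For comparison, the error of $S_{\pi^0K_{\rm S}}$ corresponds to $0.17$ rad in the CP-violating phase of that decay. In the approach of [1,3], this phase changes by about $2r_{\rm c}=0.34$ per unit of $q\sin\phi$. The experimental error of that method alone is therefore $0.5$, against a total of $0.25$ for solution I.

Unlike (10), the numbers in (18) rest on estimates of hadronic effects, which we now spell out.

*$U$-spin breaking.* The second error of solution I is $0.55\,\delta\xi$. Allowing an additive $20^\circ$ shift of the strong phase, as in [3], would roughly double it.

*Annihilation.* We have $|J[{\cal A}+{\cal E}]|\le2\sin\gamma\,|P||{\cal A}+{\cal E}|=6.9\,|({\cal A}+{\cal E})/t|$. The $B_d\to K^+K^-$ rate suggests $|{\cal E}/t|\approx0.1$, but it does not constrain ${\cal A}$. For $|{\cal A}+{\cal E}|\le0.1|t|$ and any phase, the central value of solution I stays between $-0.07$ and $-0.03$, and its error between $0.19$ and $0.38$. Solution II varies between $1.35$ and $2.5$. An amplitude three times larger, with an unfavourable phase, would remove the linear term of (17). Fits that leave ${\cal A}$ free can favour such large values [5], so small annihilation is a real assumption.

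*Other terms.* These can be estimated from $|\langle x,y\rangle|\le2|x||y|$. We take $|U|\approx0.02|P|$, $|M^e|\lesssim0.08|P|$, $|t-t'|\lesssim0.1|t|$, $|c-q_0|\lesssim0.2$, and a NP contribution to $A_1$ of up to a third of that to $N$. No such term then changes the linear coefficient of (17) by more than about $0.2$, or the constant by more than $0.1$.

The largest experimental error comes from $A_{\rm CP}(\pi^+K^0)$. The averages used here predate the LHCb study [16]. Lowering this asymmetry by $0.01$ lowers solution I by $0.09$.

**4.** The sum rule has the following further consequences.

a) The restriction $C_9:C_{10}=C_1:C_2$ can be lifted. Let $\kappa_\pm$ be defined as $\kappa$ is, but from the ratios $(C_9\pm C_{10})/(C_1\pm C_2)$. In the approximation of (12), we have $G=(1-\kappa_+)J[t]$ and $D-G/2=(1+\kappa_-)J[T-C]/2$. Therefore

$$
D_0=\frac{D-G/2}{1+\kappa_-}+\frac{G/2}{1-\kappa_+}.\tag{20}
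$$

This constrains arbitrary complex contributions to $C_9$ and $C_{10}$.

b) The asymmetry $S_{\pi^0K_{\rm S}}$ is no longer an input and becomes a prediction. Isospin gives $\sqrt2A(B_d^0\to\pi^0K^0)=A_2-N$, whose CP-odd part is $U+[(1+\kappa)T-t]\sin\gamma$. To first order,

$$
S_{\pi^0K_{\rm S}}=\sin\Big(\phi_d+2\,{\rm Re}\frac UP+2\big[(1+\kappa)x_T-x_t\big]\sin\gamma\Big).\tag{21}
$$

With $\phi_d=44^\circ$, the central values are about $0.8$ for solution I and $0.5$ for solution II. The present average lies between them.

c) The ambiguity and the assumption on annihilation can both be removed with $B_s\to\pi^0\bar K^0$. By the same isospin relation, the SM value of $\Delta(\pi^-K^+)-2\Delta(\pi^0K^0)$ is $J[t]$ at leading order. In the $SU(3)$ limit, $B_d\to\pi^0K^0$ and $B_s\to\pi^0\bar K^0$ have the same strong amplitudes [5]. Together with $G=(1-\kappa)J[t]$, this gives

$$
1-\kappa=\frac{G}{2\Delta(B_s\to\pi^0\bar K^0)-\Delta(B_s\to K^-\pi^+)}.\tag{22}
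$$

The sign of the denominator selects the solution, and (10) then measures $J[{\cal A}+{\cal E}]$.

d) Suppose that NP enters only through left-handed $Z^0$ penguins, and neglect its contribution to $Q_{7,8}$. For $|V_{ub}/V_{cb}|=0.086$, the short-distance functions for decays into $\nu\bar\nu$ and $\ell^+\ell^-$ are then [1]

$$
X=2.35\,qe^{i\phi}-0.09,\qquad Y=2.35\,qe^{i\phi}-0.64.\tag{23}
$$

Any solution with $\kappa>1$ has $|Y|>2.15$, against the SM value $0.98$. It would raise ${\rm BR}(B_s\to\mu^+\mu^-)$ by more than a factor of four, which is excluded [17]. In this scenario (19) is therefore the only solution.

It gives $\arg X=(-5\pm25)^\circ$, in place of the $-(87\pm12)^\circ$ behind the tenfold enhancement of $K_{\rm L}\to\pi^0\nu\bar\nu$ predicted in [1]. Rare decays constrain $Z^0$ penguins more strongly than this. The sum rule, however, also applies to NP that does not couple to leptons, and it will sharpen with time-integrated measurements of self-tagging decays alone.
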